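\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\rmd}{\mathrm d}
\newcommand{\A}{\mathrm A}
\newcommand{\V}{\mathrm V}
\newcommand{\Al}{\mathrm A_{\mathrm l}}
\newcommand{\Ag}{\mathrm A_{\mathrm g}}
\newcommand{\Ali}{\mathrm A_{\mathrm l}^\infty}
\newcommand{\Agi}{\mathrm A_{\mathrm g}^\infty}
\newcommand{\mom}[2]{\langle\xi^{#1},#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hspace*{\fill}$\Box$}
\newtheorem{thr}{\hspace*{-1.1mm}}[section]
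\begin{document}

\begin{center}
{\bf\Large Short proofs in the foundations of\\[1mm]
nonlinear generalized functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\sc Abstract.}
We give short, self-contained proofs of the three main results of
M.~Grosser's \emph{On the foundations of nonlinear generalized
functions~II}. First, negligibility of a moderate function can be
tested without derivatives. Second, the canonical map
$\cg^d\to\cg^e$ is not injective: a bump function of $\vphi(0)$
replaces the infinite series of the original counterexamples. Third,
among the eleven types of algebras considered there, only $\cg^d$ and
$\cg^2$ are diffeomorphism invariant Colombeau algebras. The first and
third proofs rest on Landau's inequality and on one lemma about test
objects that are affine in $x$.

\noindent 2020 {\it Mathematics Subject Classification}. Primary 46F30;
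Secondary 26E15.

\noindent{\it Key words and phrases}. Colombeau algebras, negligibility,
test objects, diffeomorphism invariance, polarization.
}

\section{Introduction}

This article returns to Grosser's study \cite{G} of the algebras lying
between Colombeau's algebra $\cg^e(\Om)$ of \cite{C} and the
diffeomorphism invariant algebra $\cg^d(\Om)$ of \cite{J1,F}. That paper
has three main results. We prove each of them starting from the
definitions, which are collected in section \ref{not}. No result of
\cite{G}, \cite{F} or \cite{J1} is assumed.

Section \ref{neg} treats the criterion for negligibility
(\cite{G}, Theorem 13.1). Its original proof relies on Theorems 17 and 18
of Jel\'\i nek \cite{J1}. These recover the differentials of a
representative from its values on test objects by a combinatorial
argument with polynomials of high degree. We recover them by
differentiating along straight lines.

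Section \ref{ker} shows that $\cg^d(\Om)\to\cg^e(\Om)$ has a non-zero
kernel. In \cite{G} this occupies sections 14 and 15: two
counterexamples on $\R$ are defined by infinite series, and a
completeness theorem and estimates for the differentials of all their
terms are needed. Both there and in the survey \cite{G2}, Grosser doubts
that simpler examples exist. Ours is $\chi(\re\vphi(0))$, with $\chi$ a
bump function. It works on every open set in every dimension, and the
proof uses nothing from section \ref{neg}.

Section \ref{cla} derives the classification of sections 16 and 17 of
\cite{G} from the two lemmas of section \ref{neg}. Jel\'\i nek later gave
further equivalent definitions of the two invariant algebras \cite{J2}
and proved that they coincide \cite{J3}; we neither use nor reprove this.
Section \ref{con} lists what has become unnecessary and which ideas are
borrowed.

\section{Notation and definitions}\label{not}

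Let $\Om\subseteq\R^s$ be open and non-empty, $I=(0,1]$ and
$\cd=\cd(\R^s)$. The letters $K,L$ denote compact subsets of $\Om$, and
all $O$-estimates refer to $\eps\to0$. The \emph{moments up to order $q$}
of $\vphi\in\cd$ are the numbers
$\mom{\beta}{\vphi}=\int\xi^\beta\vphi(\xi)\,d\xi$, $1\le|\beta|\le q$.
The set $\ca_q$ (resp.\ $\ca_{q0}$) consists of the test functions with
integral $1$ (resp.\ $0$) for which these moments vanish. The Dirac
measure and the monomials are linearly independent distributions. Hence
we may prescribe at will the value at $0$, the integral and finitely many
moments of a real test function.

Put $U(\Om)=\{(\vphi,x)\in\ca_0\times\Om\mid x+\supp\vphi\subseteq\Om\}$.
The basic space $\ce(\Om)$ consists of the functions
$R:U(\Om)\to\mathbb C$ for which $(\vphi,x)\mapsto R(\vphi(.+x),x)$ is
smooth on $(\ca_0\cap\cd(\Om))\times\Om$, that is, smooth along smooth
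curves. From calculus we need only the chain rule and the fact that
differentials are symmetric and multilinear over $\R$
(\cite{KM}, 3.18 and 5.11). Write
\[
S_\eps\vphi=\eps^{-s}\vphi(./\eps),\qquad
R_\eps(\vphi,x)=R(S_\eps\vphi,x).
\]
For $\supp\vphi$ in a fixed ball and $x$ near $K$, $R_\eps$ is defined and
smooth once $\eps$ is small. Its differentials $\rmd^mR_\eps(\vphi,x)$ act
on vectors from $\ca_{00}\times\R^s$; the partial differential in $\vphi$
is written $\rmd_1$.

A \emph{test object} is a smooth map $\phi:I\times\Om\to\ca_0$ such that
every $\pa_x^\gamma\phi$ is bounded in $\cd$ on every $I\times L$. We set
$R^\phi_\eps(x)=R_\eps(\phi(\eps,x),x)$. A \emph{type} $[X]$ specifies
classes $[X]_q$ of test objects, decreasing in $q\in\N$. In the symbol
$[z,Y]$, the entry $z=\mathrm c,\ \eps,\ \eps x$ says that $\phi$ is
constant, depends on $\eps$ only, or may depend on $(\eps,x)$. The entry
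$Y$ restricts the moments up to order $q$:
\begin{center}
\begin{tabular}{ll}
$0$ & no restriction;\\
$\V$ & they vanish;\\
$\A$ & they are $O(\eps^q)$ (for $z=\eps$);\\
$\Al$ & they are $O(\eps^q)$ uniformly on the set $K$ being tested;\\
$\Ag$ & they are $O(\eps^q)$ uniformly on every $L$;\\
$\Ali$, $\Agi$ & the same as $\Al$, $\Ag$, for all $\pa_x^\gamma\phi$.
\end{tabular}
\end{center}
The last four symbols always have $z=\eps x$, which we omit. This makes
eleven types. The moderate and the negligible members of $\ce(\Om)$ are
defined by
\begin{align*}
R\in\ce_M[X]&:\quad\forall K\ \forall\al\ \exists N\ \forall\phi\in[X]_N:
 &\sup_K|\pa^\al R_\eps^\phi|&=O(\eps^{-N}),\\
R\in\cn[X]&:\quad\forall K\ \forall\al\ \forall n\ \exists q\
 \forall\phi\in[X]_q: &\sup_K|\pa^\al R_\eps^\phi|&=O(\eps^{n}).
\end{align*}
Clearly $\cn[X]\subseteq\ce_M[X]$. We put
\[
\ce^d_M=\ce_M[\eps x,0],\qquad\cn^d=\ce_M^d\cap\cn[\eps x,\V],\qquad
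\cg^d=\ce_M^d/\cn^d .
\]
The algebra $\cg^e=\ce_M^e/\cn^e$ is defined by the tests of type
$[\mathrm c,\V]$, applied to functions that need be smooth only in $x$
(in \cite{C} they are defined only for $\vphi\in\ca_1$). Constant test
objects are special test objects, so inclusion, resp.\ restriction,
induces the canonical homomorphism $\Phi:\cg^d(\Om)\to\cg^e(\Om)$.

A \emph{net}, or $0$-\emph{net}, is a bounded family $(\psi_\eps)$ in
$\cd$, indexed by small $\eps$, with no continuity required. It is a
$\V_q$-\emph{net} (resp.\ an $\A_q$-\emph{net}) if its moments up to order
$q$ vanish (resp.\ are $O(\eps^q)$). We shall estimate the expressions
\begin{equation}\label{D}
\rmd^mR_\eps(\vphi_\eps,x_\eps)(w_1,\dots,w_m)\qquad(m\ge0).
\end{equation}
Here $x_\eps\in K$, $(\vphi_\eps)$ is a net in $\ca_0$, and each $w_i$ is
either a fixed vector $(0,e_j)$ or $(\psi_{i,\eps},0)$ for a net
$(\psi_{i,\eps})$ in $\ca_{00}$. We speak of $Y$-\emph{data} if all these
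nets are $Y$-nets.

Two observations will be used throughout. First, an $O$-estimate holds
uniformly in some parameters as soon as it holds for every
$\eps$-dependent choice of them: if uniformity fails, choose bad
parameters along a sequence $\eps_j\to0$. Second, by the chain rule
$\pa^\al R^\phi_\eps(x_\eps)$ is a finite sum of terms (\ref{D}) with
$m\le|\al|$, $\vphi_\eps=\phi(\eps,x_\eps)$ and
$\psi_{i,\eps}=(\pa_x^{\gamma_i}\phi)(\eps,x_\eps)$, $\gamma_i\ne0$.

\section{Testing negligibility without derivatives}\label{neg}

Say that $R$ has property $P(\al,k)$ if for all $K$ and $n$ there is $q$
such that, for every bounded $B\subseteq\cd$,
\[
\pa^\al\rmd_1^kR_\eps(\vphi,x)(\psi_1,\dots,\psi_k)=O(\eps^n)
\]
uniformly for $x\in K$, $\vphi\in B\cap\ca_q$ and
$\psi_1,\dots,\psi_k\in B\cap\ca_{q0}$.

\begin{thr}\label{T1}{\bf Theorem.}
For $R\in\ce_M^d(\Om)$, membership in $\cn^d(\Om)$ is equivalent to each of
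\[
(0^\circ)\ \ P(0,0);\qquad
(1^\circ)\ \ P(\al,0)\text{ for all }\al;\qquad
(2^\circ)\ \ P(\al,k)\text{ for all }\al,k .
\]
\end{thr}

Two lemmas precede the proof. This section needs only the case $Y=\V_q$ of
the first one; the other cases have the same proof and serve in section
\ref{cla}. From now on $\chi$ is a fixed real smooth function on $\R$ with
$\supp\chi\subseteq(\frac12,2)$ and $\chi(1)=1$.

\begin{thr}\label{line}{\bf Lemma.}
Let $R\in\ce(\Om)$, $m\in\N_0$, $p\in\mathbb Z$, and let $(Y,\mathcal T)$
be one of the pairs $(\V_q,[\eps x,\V]_q)$, $(\A_q,[\Agi]_q)$,
$(0,[\eps x,0]_q)$. Suppose that
\[
\sup_K|\pa^\al R^\phi_\eps|=O(\eps^p)\qquad
\text{for all }|\al|=m\text{ and all }\phi\in\mathcal T .
\]
Then {\rm(\ref{D})} is $O(\eps^p)$ for all $Y$-data. If $m=0$, the
hypothesis is needed only for $\phi$ independent of $x$.
\end{thr}

\pr
For a symmetric $m$-linear form $F$ and an arbitrary vector $w_0$,
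\[
m!\,F(w_1,\dots,w_m)=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{m-|J|}
F(w_J,\dots,w_J),\qquad w_J=w_0+\sum_{i\in J}w_i .
\]
Indeed, on expanding the right side, the terms which omit some $w_i$ with
$i\ge1$ cancel between $J\not\ni i$ and $J\cup\{i\}$. Take $w_0=(0,e_1)$.
Then each $w_J$ has the form $(\psi_\eps,v)$, where $(\psi_\eps)$ is a
$Y$-net in $\ca_{00}$ and $v\in\R^s$ is a fixed vector with $v_1\ge1$. So
it is enough to show that
\[
a(\eps):=\frac{d^m}{dt^m}\Big|_{t=0}
R_\eps(\vphi_\eps+t\psi_\eps,\,x_\eps+tv)=O(\eps^p).
\]
Otherwise there are $\eps_j$ with $\eps_{j+1}<\eps_j/4$ and
$\eps_j^{-p}|a(\eps_j)|\to\infty$. Fix $\theta\in\ca_q$ and put
\[
\phi(\eps,x)=\theta+\sum_j\chi\Big(\frac{\eps}{\eps_j}\Big)
\Big(\vphi_{\eps_j}-\theta+\frac{(x-x_{\eps_j})_1}{v_1}\,\psi_{\eps_j}\Big).
\]
The sum is locally finite in $\eps$. At most one term is non-zero for each
$\eps$, and for that term $\eps_j<2\eps$. Hence $\phi$ is a test object,
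and $\phi$ and its $x$-derivatives inherit the moment condition of the
nets, uniformly on compact sets. Thus $\phi\in\mathcal T$. But
$\phi(\eps_j,x_{\eps_j}+tv)=\vphi_{\eps_j}+t\psi_{\eps_j}$, so
\[
a(\eps_j)=\big((v\cdot\nabla)^mR^\phi_{\eps_j}\big)(x_{\eps_j})
=O(\eps_j^p),
\]
a contradiction. For $m=0$ we have $\psi_\eps=0$, and $\phi$ does not
depend on $x$.
\ep

\begin{thr}\label{lan}{\bf Lemma.}
Let $L$ be a compact neighbourhood of $K$, let $u_\eps$ be smooth near
$L$, and let $m\in\N_0$, $n,N\in\N$. If
\[
\sup_L|u_\eps|=O(\eps^{n+m(n+N)})\quad\text{and}\quad
\sup_L|\pa^\gamma u_\eps|=O(\eps^{-N})\ \text{ for }|\gamma|=m+1,
\]
then $\sup_K|\pa^\al u_\eps|=O(\eps^n)$ for $|\al|=m$.
\end{thr}

\pr
For $x\in K$ and small $h>0$, the iterated forward difference quotient
$h^{-m}\Delta_h^\al u_\eps(x)$ is an average of $\pa^\al u_\eps$ over
points within $\ell^1$-distance $mh$ of $x$. Therefore
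\[
|\pa^\al u_\eps(x)|\le(2/h)^m\sup_L|u_\eps|
+mh\max_{|\gamma|=m+1}\sup_L|\pa^\gamma u_\eps| .
\]
Take $h=\eps^{n+N}$.
\ep

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $R\in\cn^d$ and let $K,\al,k,n$ be given. Choose $q$ so that the
negligibility estimate holds on $K$, with exponent $n$, for all
derivatives of order $m=|\al|+k$. Lemma \ref{line} with $Y=\V_q$ gives
$(2^\circ)$. Trivially $(2^\circ)\Rightarrow(1^\circ)\Rightarrow(0^\circ)$.

Assume $(0^\circ)$ and let $K,\al,n$ be given. Put $m=|\al|$ and take a
compact neighbourhood $L$ of $K$. Choose $N$ by moderateness on $L$ for
the derivatives of order $m+1$. Then choose $q$ by $(0^\circ)$ for $L$ and
the exponent $n+m(n+N)$. If $\phi\in[\eps x,\V]_q$, then
$\phi(I\times L)$ is a bounded subset of $\ca_q$. So Lemma \ref{lan}
applies to $u_\eps=R_\eps^\phi$ and gives
$\sup_K|\pa^\al R^\phi_\eps|=O(\eps^n)$. Hence $R\in\cn^d$.
\ep

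\section{A non-zero element in the kernel of
$\cg^d(\Om)\to\cg^e(\Om)$}\label{ker}

\begin{thr}\label{T2}{\bf Theorem.}
For every non-empty open $\Om\subseteq\R^s$, the map $\Phi$ is not
injective. In fact
\[
R(\vphi,x):=\chi(\re\vphi(0))
\]
satisfies {\rm(i)} $R\in\ce(\Om)$, {\rm(ii)} $R\in\ce_M^d$,
{\rm(iii)} $R\notin\cn^d$, {\rm(iv)} $R\in\cn^e$.
\end{thr}

\pr
(i) We have $R(\vphi(.+x),x)=\chi(\re\vphi(x))$, and the evaluation
$(\vphi,x)\mapsto\vphi(x)$ is smooth along smooth curves.

(ii) For a test object $\phi$ put $b_\eps(x)=\re\phi(\eps,x)(0)$. Each
derivative of $b_\eps$ is bounded on $K$, uniformly in $\eps$, and
$R_\eps^\phi=\chi(\eps^{-s}b_\eps)$. All derivatives of $\chi$ are
bounded, so $\sup_K|\pa^\al R^\phi_\eps|=O(\eps^{-s|\al|})$.

(iii) Given $q$, choose $\vphi_0\in\ca_q$ with $\vphi_0(0)=0$ and
$\psi\in\ca_{q0}$ with $\psi(0)=1$. The test object
$\phi(\eps,x)=\vphi_0+\eps^s\psi$ takes its values in $\ca_q$, and
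$R^\phi_\eps=\chi(1)=1$.

(iv) For fixed $\vphi$, the number $\eps^{-s}\re\vphi(0)$ is either always
$0$ or tends to $\pm\infty$. In both cases $R_\eps(\vphi,.)$ vanishes
identically for small $\eps$.
\ep

\begin{thr}{\bf Remark.} \rm
In \cite{G} the sum over all moments serves to distinguish the spaces
$\ca_q$ from each other. This is unnecessary, because the one hyperplane
$\vphi(0)=0$ cuts every $\ca_q$ transversally. Note also that the test
object in (iii) lies in $[\eps,\V]_q\subseteq[\eps,\A]_q$. So $R$ shows as
well that the Colombeau--Meril algebra
$\cg^1=\ce_M[\eps,\A]/\cn[\eps,\A]$ does not map injectively into $\cg^e$.
This is the other use made of the counterexamples in \cite{G}
(Theorem 17.10).
\end{thr}

\section{The diffeomorphism invariant algebras between $\cg^d(\Om)$ and
$\cg^e(\Om)$}\label{cla}

\subsection{The classification}

Following \cite{G}, Definition 16.3, put $\cg[X]=\ce_M[X]/\cn[X]$ for the
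eight types with a moment condition. For $[\eps x,0]$, $[\eps,0]$ and
$[\mathrm c,0]$, divide $\ce_M[X]$ by its intersection with $\cn[\Ali]$,
$\cn[\eps,\A]$ and $\cn[\mathrm c,\V]$, respectively.

Distributions and smooth functions are mapped into $\ce(\Om)$ by
$\iota u(\vphi,x)=\langle u,\vphi(.-x)\rangle$ and
$\sigma f(\vphi,x)=f(x)$. A diffeomorphism $\mu:\tilde\Om\to\Om$ acts by
\[
(\hat\mu R)(\vphi,x)=R\big(\vphi(\mu^{-1}(.+\mu x)-x)\,
|\det D\mu^{-1}(.+\mu x)|,\ \mu x\big).
\]
In the variables $(\vphi(.-x),x)$ this is composition with the
push-forward of densities and points. So $\hat\mu$ maps $\ce(\Om)$ into
$\ce(\tilde\Om)$ and is functorial. The maps $\iota$ and $\sigma$
intertwine $\hat\mu$ and $\pa_i$ with the usual pull-back and derivative.

A quotient $\ce_M/\cn$ is a \emph{Colombeau algebra} if the following
hold (\cite{F}, section 3):
\begin{itemize}
\item $\ce_M$ is an algebra, $\cn$ is an ideal in it, and both are stable
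under every $\pa_i$;
\item $\iota u,\sigma f\in\ce_M$ and $\iota f-\sigma f\in\cn$, while
$\iota u\in\cn$ only for $u=0$.
\end{itemize}
It is \emph{diffeomorphism invariant} if every $\hat\mu$ preserves
$\ce_M$ and $\cn$.

\begin{thr}\label{T3}{\bf Theorem.}
{\rm(a)} The types $[\Agi]$, $[\Ag]$ and $[\Ali]$ define the same algebra
$\cg^2=\ce_M^2/\cn^2$. It is a diffeomorphism invariant Colombeau algebra.

{\rm(b)} The type $[\eps x,0]$ defines $\cg^d$, which is also a
diffeomorphism invariant Colombeau algebra. The canonical maps
$\cg^d\to\cg^2\to\cg^1$ are injective.

{\rm(c)} None of the other seven types defines a diffeomorphism invariant
Colombeau algebra.
\end{thr}

\subsection{Tests in terms of nets}

Consider the following conditions on $R\in\ce(\Om)$.
\begin{description}
\item[\rm(Mod)] For all $K,m$ there is $N$ such that (\ref{D}) is
$O(\eps^{-N})$ whenever $(\vphi_\eps)$ is an $\A_N$-net, the nets
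$(\psi_{i,\eps})$ being arbitrary.
\item[\rm(Mod$^d$)] The same, with $(\vphi_\eps)$ arbitrary too.
\item[\rm(Neg)] For all $K,m,n$ there is $q$ such that (\ref{D}) is
$O(\eps^n)$ for all $\A_q$-data.
\item[\rm(Neg$_0$)] The case $m=0$ of (Neg).
\end{description}

\begin{thr}\label{nets}{\bf Proposition.}
{\rm(i)} $R\in\ce_M^d$ is equivalent to {\rm(Mod$^d$)}.

{\rm(ii)} For $X=\Al,\Ag,\Ali,\Agi$, $R\in\ce_M[X]$ is equivalent to
{\rm(Mod)}.

{\rm(iii)} If $R$ satisfies {\rm(Mod)} and $X=\Ag,\Ali,\Agi$, then
$R\in\cn[X]$ is equivalent to {\rm(Neg)} and to {\rm(Neg$_0$)}.
\end{thr}

\pr
(i) Use Lemma \ref{line} with $Y=0$ in one direction and the chain rule in
the other.

(ii) Of the four classes, $[\Agi]_q$ is the smallest and $[\Al]_q$ the
largest. By the chain rule, (Mod) implies $R\in\ce_M[\Al]$. Conversely let
$R\in\ce_M[\Agi]$. Lemma \ref{line} gives $N_1$ such that (\ref{D}) is
$O(\eps^{-N_1})$ for $\A_{N_1}$-data. Any net $(\psi_{i,\eps})$ becomes an
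$\A_{N_1}$-net on multiplication by $\eps^{N_1}$. By multilinearity, (Mod)
holds with $N=(m+1)N_1$.

(iii) Lemma \ref{line} and the chain rule give
\[
R\in\cn[\Agi]\ \Rightarrow\ \text{(Neg)}\ \Rightarrow\ R\in\cn[\Ali]
\ \Rightarrow\ R\in\cn[\Agi].
\]
Since (Neg) implies (Neg$_0$) and $\cn[\Ag]\subseteq\cn[\Agi]$, it remains
to deduce $R\in\cn[\Ag]$ from (Neg$_0$). Given $K,\al,n$, put $m=|\al|$
and take a compact neighbourhood $L$ of $K$. By (ii), choose $N$ for type
$[\Ag]$ and the derivatives of order $m+1$ on $L$. Choose $q\ge N$ by
(Neg$_0$) for $L$ and the exponent $n+m(n+N)$. If $\phi\in[\Ag]_q$, then
$(\phi(\eps,x_\eps))$ is an $\A_q$-net for every choice of $x_\eps\in L$.
So Lemma \ref{lan} applies to $R^\phi_\eps$.
\ep

\subsection{Proof of Theorem \ref{T3}}

\noindent{\it The algebras.}
Proposition \ref{nets} shows that the three types in (a) define the same
spaces $\ce_M^2$ and $\cn^2$. Clearly $\ce_M^d\subseteq\ce_M^2$. We claim
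that
\begin{equation}\label{cap}
\cn^d=\ce_M^d\cap\cn^2 .
\end{equation}
The inclusion $\supseteq$ holds because $[\eps x,\V]_q\subseteq[\Agi]_q$.
Let $R\in\cn^d$ and fix $K,n$. Take $N$ from (Mod$^d$) for $m=1$, and
$q\ge n+N$ as in $(0^\circ)$. Choose $\theta_\beta\in\ca_{00}$ with
$\mom{\gamma}{\theta_\beta}=\delta_{\beta\gamma}$ for
$1\le|\beta|,|\gamma|\le q$. If $(\vphi_\eps)$ is an $\A_q$-net in $\ca_0$,
then $\psi_\eps=\eps^{-q}\sum_\beta\mom{\beta}{\vphi_\eps}\theta_\beta$ is
a net, and $\vphi_\eps-\eps^q\psi_\eps\in\ca_q$. Hence
\[
R_\eps(\vphi_\eps,x_\eps)=R_\eps(\vphi_\eps-\eps^q\psi_\eps,x_\eps)
+\eps^q\int_0^1\rmd_1R_\eps(\vphi_\eps-t\eps^q\psi_\eps,x_\eps)(\psi_\eps)\,dt
\]
is $O(\eps^n)+O(\eps^{q-N})=O(\eps^n)$. This is (Neg$_0$), and (\ref{cap})
follows.

By (\ref{cap}), $\cg[\eps x,0]=\cg^d$ and the map $\cg^d\to\cg^2$ is well
defined and injective. If $R\in\ce_M^2\cap\cn[\eps,\A]$, the last
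assertion of Lemma \ref{line} gives (Neg$_0$). So $\cg^2\to\cg^1$ is
injective too.

\noindent{\it Products and derivatives.}
By Leibniz' rule, $\ce_M^2$ and $\ce_M^d$ are algebras and $\cn^2$ is an
ideal in $\ce_M^2$. An expression (\ref{D}) for $\pa_iR$ is an expression
(\ref{D}) for $R$ with the extra argument $(0,e_i)$. Hence (Mod),
(Mod$^d$) and (Neg) pass from $R$ to $\pa_iR$. Here and below, the
assertions on $\cn^d$ follow by (\ref{cap}).

\noindent{\it The embeddings.}
Clearly $\sigma f\in\ce_M^d$. If $u$ has order at most $r$ near $K$, then
$\sup_K|\pa^\al(\iota u)^\phi_\eps|=O(\eps^{-s-r-|\al|})$ for every test
object, so $\iota u\in\ce_M^d$. For an $\A_q$-net in $\ca_0$, Taylor's
formula gives
\[
(\iota f-\sigma f)_\eps(\vphi_\eps,x_\eps)
=\int\big(f(x_\eps+\eps\xi)-f(x_\eps)\big)\vphi_\eps(\xi)\,d\xi
=O(\eps^{q+1}).
\]
Thus $\iota f-\sigma f$ satisfies (Neg$_0$). If $\iota u\in\cn^2$, then
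for each $K$ some constant test object $\vphi$ gives
$(\iota u)^\vphi_\eps\to0$ uniformly on $K$. These functions converge to
$u$ as distributions on the interior of $K$, so $u=0$.

\noindent{\it Diffeomorphisms.}
Let $x$ range over a compact subset of $\tilde\Om$ and let the support of
$\vphi$ lie in a fixed ball. For small $\eps$,
\[
(\hat\mu R)_\eps(\vphi,x)=R_\eps(T_{\eps,x}\vphi,\mu x),\qquad
T_{\eps,x}\vphi=(\vphi\circ h)\,|\det Dh| ,
\]
where $h$ is the inverse of $g(\eta)=(\mu(x+\eps\eta)-\mu x)/\eps$. The
supports $g(\supp\vphi)$ lie in a fixed ball. Near that ball,
\[
h(\xi)=\int_0^1D\mu^{-1}(\mu x+t\eps\xi)\,\xi\,dt
\]
has all derivatives in $(x,\xi)$ bounded, uniformly for small $\eps$, and
$\det Dh$ has no zeros. Consequently $T_{\eps,x_\eps}$ takes nets to nets,
and for a test object $\phi$ every $x$-derivative of
$T_{\eps,x}\phi(\eps,x)$ is bounded in $\cd$.

For $1\le|\beta|\le q$, Taylor expansion of
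$z\mapsto(\mu(x+z)-\mu x)^\beta$ gives
\[
\mom{\beta}{T_{\eps,x}\vphi}=\int g^\beta\vphi
=\sum_{|\beta|\le|\gamma|\le2q}c_{\beta\gamma}(x)\,
\eps^{|\gamma|-|\beta|}\mom{\gamma}{\vphi}+O(\eps^{2q+1-|\beta|}),
\]
with bounded $c_{\beta\gamma}$, uniformly for $\vphi$ in a bounded set. So
$\A_{2q}$-nets are taken to $\A_q$-nets.

By the chain rule, the derivatives of
$(\hat\mu R)^\phi_\eps(x)=R_\eps(T_{\eps,x}\phi(\eps,x),\mu x)$ at
$x_\eps$ are sums of terms (\ref{D}) for $R$, with bounded coefficients
and base point $(T_{\eps,x_\eps}\phi(\eps,x_\eps),\mu x_\eps)$. Hence
(Mod$^d$) gives $\hat\mu R\in\ce_M^d$. Likewise (Mod), applied with
$\phi\in[\Ag]_{2N}$, gives $\hat\mu R\in\ce_M^2$. Finally, (Neg$_0$)
passes from $R$ to $\hat\mu R$ on doubling $q$. This proves (a) and (b).

\noindent{\it The other seven types.}
Let $\Om=\R$ and $\mu(x)=x+e^x$. Put
\[
R_0(\vphi,x)=\exp\big(i\exp\re\vphi(0)\big),\qquad
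R_1(\vphi,x)=\langle\xi,\vphi\rangle\exp\re\vphi(0).
\]
Being bounded and independent of $x$, $R_0$ is moderate for the five types
with $z=\mathrm c$ or $z=\eps$. As $R_1$ vanishes on $\ca_1\times\R$, it
is moderate for $[\eps x,\V]$. Given $N\ge1$, choose $\vphi\in\ca_N$ with
$\vphi(0)=1$ and $\mom{N+1}{\vphi}=1$. This constant test object belongs
to $[X]_N$ for every type. Since $(T_{\eps,x}\vphi)(0)=1/(1+e^x)$,
\begin{align*}
|\pa_x(\hat\mu R_0)_\eps(\vphi,0)|&=\frac{e^{1/(2\eps)}}{4\eps},\\
(\hat\mu R_1)_\eps(\vphi,0)
&=e^{1/(2\eps)}\int(\eps\eta+e^{\eps\eta}-1)\vphi(\eta)\,d\eta
\ \sim\ \frac{\eps^{N+1}e^{1/(2\eps)}}{(N+1)!}.
\end{align*}
Neither is $O(\eps^{-N})$. So these six spaces $\ce_M[X]$ are not
invariant under $\hat\mu$.

There remains $[\Al]$. Let
$R=\iota(x)^2-\iota(x^2)$, so that
$R(\vphi,x)=\langle\xi,\vphi\rangle^2-\mom{2}{\vphi}$. For $q\ge2$ choose
$\theta\in\ca_q$ and $\psi\in\ca_{10}$ with $\mom{2}{\psi}=1$. Then
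$\phi=\theta+x\psi$ belongs to $[\Al]_q$ for $K=\{0\}$, and
$\pa_xR_\eps^\phi=-\eps^2$. Thus $R\notin\cn[\Al]$. Since $\sigma$ is
multiplicative, $\iota$ and $\sigma$ cannot agree on smooth functions in
$\cg[\Al]$. This proves (c).
\ep

\section{Concluding remarks}\label{con}

The three theorems are those of \cite{G}. Conditions $(1^\circ)$ and
$(2^\circ)$ go back to \cite{J1}, and the properties of $\cg^d$ to
\cite{J1,F}. To our knowledge, the example in Theorem \ref{T2} and the
proof of Lemma \ref{line} by lines transversal to the $\vphi$-directions
are new.

The example removes the need for the series and the completeness theorem
of \cite{G}, sections 14 and 15. The lemma takes the place of
Jel\'\i nek's combinatorial argument. In the version given in \cite{G},
Theorem 17.4, that argument isolates $\pa^\al\rmd_1^kR_\eps$ from
derivatives of order more than $k^3$, taken along $(k+1)^k$ test objects
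that are polynomial in $x$. Here affine test objects and derivatives of
order exactly $|\al|+k$ suffice. Working with nets also avoids the
iterated interpolation for moments (\cite{G}, 16.5--16.7) and the
extension of partially defined test objects (\cite{F}, section 10). We
have not reproved such auxiliary statements, nor the side results of
\cite{G} on the seven discarded algebras.

The remaining ingredients are borrowed. Lemma \ref{lan} is Landau's
argument \cite{L}, which Grosser used for Theorem \ref{T1}. Applying it
directly to the net of smooth functions under test is familiar from the
special algebra (\cite{GKOS}, Theorem 1.2.3) and from Nigsch's treatment
by smoothing kernels \cite{N}. Polarization with an arbitrary base point
is classical \cite{MO}. Gluing a test object from a bad sequence is done
in \cite{F}, section 10, and in \cite{G}, Theorem 17.4. Multiplying
directions by a power of $\eps$ comes from \cite{G}, Corollary 17.7, and
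the transformation of moments from \cite{CM} and \cite{F}, Theorem 7.14.
The functions $R_0,R_1$ are variants of examples of Jel\'\i nek and
Grosser (\cite{G}, 16.4), and the defect of $[\Al]$ was found in
\cite{F}, Example 7.7.

\end{document}
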